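\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\yes}{\textsf{Open}}
\newcommand{\no}{\textsf{Blocked}}

\title{Nearly Tight Query Bounds for Approximating\\ Undirected Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a logarithmic factor in the exponent, how many queries are needed to approximate the maximum flow in an undirected graph. If the graph has $m$ edges and flow value $F$, then for every $\alpha\ge2$ a number between $F$ and $\alpha F+\eps m$ can be found with $(1/\eps)^{O(1+1/\sqrt{\alpha\eps})}$ queries, whatever the degrees. Conversely, $2^{\Omega(1/\sqrt{\alpha\eps})}$ queries are necessary, even at maximum degree three. Hence $\poly(1/\eps)$ queries do not even give ratio $\eps^{-0.99}$, and the Cheeger-type quadratic loss of random walks is essentially optimal among all algorithms with polynomially many queries. The best earlier upper bound for a constant ratio was $2^{O(1/\eps)}$ at constant degree, through bipartite matching [Cohen, Roghani, 2026]. Both of our bounds extend to the $p$-Laplacian energy for every $1\le p\le2$.
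\end{abstract}

\tableofcontents

\section{Introduction}

How much of a graph must one read in order to estimate its maximum flow? The input is an undirected graph with $m$ edges and two disjoint sets of terminals $S$ and $T$. The flow value $F$ is the largest number of edge-disjoint paths from $S$ to $T$, and it equals the size of a smallest cut separating the two sets. If the whole graph may be read, $F$ can be computed in almost-linear time \cite{CKL22}.

\paragraph{Sublinear computing.}
We consider algorithms that inspect the graph through queries, and whose number of queries does not grow with the graph \cite{PR07,NO08}. Such an algorithm cannot notice a single edge, so it must be allowed an additive error. An \emph{$(\alpha,\eps)$-approximation} of the flow density $\phi=F/m$ is a number between $\phi$ and $\alpha\phi+\eps$. Cs\'oka \cite{Cso10} showed that in bounded-degree networks, a number of queries depending only on $\eps$ suffices even for $\alpha=1$. The usual standard of efficiency in this area is $\poly(1/\eps)$ queries. For maximum matching in bounded-degree graphs, that many queries give a constant ratio \cite{YYI12}. This leads to our question.
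\begin{center}
\emph{Which ratios for undirected maximum flow are achievable with $\poly(1/\eps)$ queries,\\ and what does a better ratio cost?}
\end{center}

\paragraph{Existing results (Table~\ref{tab:results}).}
Two methods are available. The first is the textbook reduction from unit-capacity flow to bipartite matching, which keeps degrees bounded. Combined with the recent matching estimator of Cohen and Roghani \cite{CR26}, it gives $\alpha=1$ with $2^{O(1/\eps)}$ queries at constant degree.

The second method runs random walks to estimate the electrical conductance between $S$ and $T$ (see \cite{AKP19} for local Laplacian solvers). It uses polynomially many queries, but the normalized conductance can lie anywhere between $\phi^2$ and $\phi$. The resulting ratio is $O(1/\eps)$. This is the quadratic loss familiar from Cheeger's inequality. The same loss appears in sublinear algorithms for expansion and clustering \cite{CS10,KS11,NS10,CKK18,PS26}.

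\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Ratio} & \textbf{Degree} & \textbf{Queries} & \textbf{Reference}\\\hline
$1$ & constant & a function of $\eps$ & \cite{Cso10}\\\hline
$1$ & constant & $2^{O(1/\eps^2)}$ & \cite{YYI12}, via matching\\\hline
$1$ & constant & $2^{O(1/\eps)}$ & \cite{CR26}, via matching\\\hline
$O(1/\eps)$ & any & $\poly(1/\eps)$ & random walks (folklore)\\\hline
any $\alpha\ge2$ & any & $(1/\eps)^{O(1+1/\sqrt{\alpha\eps})}$ & \textbf{Our upper bound}\\\hline
any $\alpha\ge2$ & $3$ & $2^{\Omega(1/\sqrt{\alpha\eps})}$ & \textbf{Our lower bound}\\\hline
\end{tabular}
\caption{Queries for approximating undirected maximum flow with additive error $\eps m$.}
\label{tab:results}
\end{table}

The closest lower bound is due to Behnezhad, Roghani and Rubinstein \cite{BRR23}. They proved that estimating the matching size within $\eps n$ takes $\Delta^{\Omega(1/\eps)}$ queries when the maximum degree satisfies $\log^4n\le\Delta\le n^\eps$. Their two hard distributions have optima within a factor $1+O(\eps)$ of each other. To our knowledge, nothing ruled out a $(2,\eps)$-approximation of undirected flow with $\poly(1/\eps)$ queries.

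\paragraph{Our results.}
We give nearly matching bounds for every ratio $\alpha\ge2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
An $(\alpha,\eps)$-approximation of the flow density of an undirected graph can be computed with $(1/\eps)^{O(1+1/\sqrt{\alpha\eps})}$ queries. Every randomized adaptive algorithm needs $2^{\Omega(1/\sqrt{\alpha\eps})}$ queries on sufficiently large simple graphs of maximum degree three.
\end{theorem}

So $\poly(1/\eps)$ queries force $\alpha=\Omega(1/(\eps\log^2(1/\eps)))$, which random walks attain up to the logarithms. A ratio of $2$, or any larger constant, costs $\exp(\widetilde\Theta(1/\sqrt\eps))$ queries. The same holds for giving query access to an approximately minimum cut (Corollary~\ref{cor:lca}).

Minimum cut and electrical conductance are the cases $p=1$ and $p=2$ of minimizing $\sum_{uv\in E}|x_u-x_v|^p$. Intermediate exponents have been proposed as a way to reduce the quadratic loss in local clustering \cite{FWY20}. For all $p\in[1,2]$ our bounds hold with $\eps^{1/2-1/p}/\sqrt\alpha$ in the exponent. Thus $p=2$ is the only exponent in this range for which polynomially many queries give a constant ratio.

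Two limitations should be stated. A factor $\log(1/\eps)$ separates our two exponents. Also, the lower bound stops below $\sqrt n$ queries, where an algorithm starts to see cycles. It therefore does not decide whether the quadratic loss is necessary for expansion testing, which needs $\Omega(\sqrt n)$ queries in any case \cite{GR02}.

\subsection{Technical Overview}

\paragraph{The steering barrier.}
A random walk needs about $D^2$ steps to cross a channel of length $D$, so it is easy to build graphs that mislead random walks. A general algorithm is harder to mislead. It can use short walks to learn where it is, discard the branches that went astray, and continue from the others. A lower bound must exclude every such strategy.

\paragraph{Our techniques: rewiring and censoring.}
We take a long channel and rewire a small fraction of its edges at random, as in the small-world model of Watts and Strogatz \cite{WS98}. The rewired edges carry little flow, but crossing one erases all information about position. The idea of inserting structure that makes a walk forget its layer is due to \cite{BRR23}, who use a hierarchy of ``delusive'' vertices of large degree. Like them, and following \cite{GR02}, we reduce to a problem on a random tree. Our analysis of the tree is different. We define a \emph{censored} copy of the answers, which is independent of how the hidden position moves in the middle of the channel. Against this copy adaptivity is useless, so a union bound over paths suffices.

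\paragraph{Our techniques: nested electrical flows.}
Lee, Rao and Srivastava \cite{LRS13} showed that accelerated gradient descent in the electrical norm approximates flows and cuts with $O(\sqrt{m/F})$ Laplacian solves. We use their optimization scheme and stop it early, after $O(1+1/\sqrt{\alpha\eps})$ steps. Each solve is replaced by random walks that evaluate the previous iterate recursively. Cohen and Roghani \cite{CR26} also sample the iterates of an optimization method recursively. Each of their rounds moves information a constant distance, whereas each of ours moves it a distance $\poly(1/\eps)$.

\section{Overview}

This section gives intuition only, for the case $p=1$. It is convenient to think of deciding between $\phi\ge a$ and $\phi\le b$, where $a\approx\eps$ and $b\approx\eps/\alpha$. The exponent to be explained is then $\sqrt b/a$.

\subsection{Warm-up: One Electrical Flow}
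Let $x$ be the electrical potential that is $0$ on $S$ and $1$ on $T$. Its energy is at most that of the indicator of a minimum cut, so $\E(x_u-x_v)^2\le\phi$ for a random edge $uv$. By Cauchy--Schwarz, a random level set of $x$ cuts at most a $\sqrt\phi$ fraction of the edges in expectation. This solves the decision problem when $\sqrt b\ll a$.

\subsection{Many Electrical Flows}
In the electrical norm, the potential above is within distance $\sqrt\phi$ of a minimum cut. Smoothing the absolute value at scale $\mu$ changes the objective by at most $\mu$ and makes it $O(1/\mu)$-smooth. After $R$ accelerated steps the error is $O(\mu+\phi/(\mu R^2))$, which is $O(\sqrt\phi/R)$ for the best $\mu$. So $R\approx\sqrt b/a$ steps suffice. Each step multiplies the cost of evaluating one coordinate by a polynomial.

\subsection{Hiding a Long Channel}
Arrange the vertices in $4D$ layers, with $D\approx1/a$, and put the terminals in the two end layers. Each vertex has an edge to the left, an edge to the right and an edge within its layer, listed in random order. The channel is either open or blocked in the middle. Rewire a fraction $\lambda\approx b$ of the edges. An open channel has flow density about $1/D$, and a blocked one has density at most $\lambda$.

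To learn anything about the middle, the algorithm must follow a path from there to a terminal without crossing a rewired edge. A path of length $t$ chosen without knowledge of directions does this with probability about
\[
e^{-\lambda t}\cdot e^{-D^2/t}\le e^{-2D\sqrt\lambda}.
\]
Short paths do not get far enough, and long paths get rewired. The censoring argument shows that adaptively chosen paths do no better.

\section{Preliminaries}

\paragraph{Networks and queries.}
A \emph{network} is an undirected loopless multigraph $G=(V,E)$ without isolated vertices, together with disjoint terminal sets $S,T\subseteq V$. We write $n=|V|$ and $m=|E|$. Parallel edges represent integer capacities. The \emph{label} of a vertex says whether it lies in $S$, in $T$, or in neither. A query returns the label or the degree of a given vertex, the $j$-th neighbor of a given vertex, or a uniformly random edge. In a bounded-degree graph the last type can be simulated by the others at constant expected cost. We count only queries.

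\paragraph{Potentials and energies.}
A \emph{potential} is a function $x:V\to\mathbb R$ that is $0$ on $S$ and $1$ on $T$. We write $\E_{uv}$ for the expectation over a uniformly random edge with a uniformly random orientation. For $1\le p\le2$, define
\[
\cE_p(x)=\E_{uv}|x_u-x_v|^p,\qquad \phi_p=\min_{x\text{ a potential}}\cE_p(x).
\]
Clipping the values of $x$ to $[0,1]$ does not increase any $|x_u-x_v|$, so the minimum is attained by a $[0,1]$-valued potential. An algorithm \emph{$(\alpha,\eps)$-approximates} $\phi_p$ if its output lies in $[\phi_p,\alpha\phi_p+\eps]$ with probability at least $2/3$.

\begin{observation}\label{obs:basic}
If $x$ is a $[0,1]$-valued potential and $\xi$ is uniform in $[0,1)$, then $\{v:x_v>\xi\}$ defines a cut separating $S$ from $T$, of expected size $m\cE_1(x)$. Moreover, $\phi_1=F/m$ and $\phi_1^p\le\phi_p\le\phi_1$.
\end{observation}
\begin{proof}
An edge $uv$ is cut with probability $|x_u-x_v|$. This gives the first claim and $\phi_1\ge F/m$. The indicator of a minimum cut has energy $F/m$ for every $p$. Finally, $\cE_1(x)^p\le\cE_p(x)$ by Jensen's inequality.
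\end{proof}

\paragraph{Local computation algorithms.}
A local computation algorithm (LCA) \cite{RTVX11} is given a vertex and returns the value of a solution at that vertex. All calls share one random tape, whose length we do not restrict. The solution depends only on the network and the tape. A \emph{cut oracle} is an LCA whose solution is always a cut separating $S$ from $T$.

\paragraph{A useful inequality.}
If $M_1,\dots,M_t$ is a martingale with increments bounded by $2$ in absolute value, then Azuma's inequality gives, for $s>0$,
\begin{equation}\label{eq:azuma}
\Pr[|M_t-M_1|\ge s]\le2e^{-s^2/(8t)}.
\end{equation}

\section{A Framework for the Query Bounds}

Our main theorem is the following. All hidden constants are absolute.

\begin{theorem}\label{thm:main}
Let $1\le p\le2$, $\alpha\ge2$ and $0<\eps\le10^{-6}$, and put $\Lambda=\eps^{1/2-1/p}/\sqrt\alpha$.
\begin{itemize}
\item \emph{(Upper bound)} There is an algorithm that $(\alpha,\eps)$-approximates $\phi_p$ in every network with $(1/\eps)^{O(1+\Lambda)}$ queries.
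\item \emph{(Lower bound)} For infinitely many $n$, every algorithm that $(\alpha,\eps)$-approximates $\phi_p$ on simple $n$-vertex networks of maximum degree three needs $\Omega(\min\{e^{\Lambda/1500},\sqrt{\eps n/\alpha}\})$ queries.
\end{itemize}
\end{theorem}

\subsection{Components}

The theorem rests on two lemmas, proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{lemma}[Hidden Channel]\label{lem:lower}
Let $0<b<a\le1/300$. For infinitely many $n$, distinguishing $\phi_1\ge a$ from $\phi_1\le b$ with probability $2/3$ on simple $n$-vertex networks of maximum degree three requires
\[
\Omega\Bigl(\min\bigl\{e^{\sqrt b/(500a)},\ \sqrt{bn}\bigr\}\Bigr)
\]
queries.
\end{lemma}

\begin{lemma}[Local Potentials]\label{lem:upper}
Let $1\le p\le2$, $\kappa>0$ and $0<\delta\le1$. There is an LCA for a $[0,1]$-valued potential $\hat x$ with the following guarantees.
\begin{itemize}
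\item \emph{(Correctness)} $\E[\cE_p(\hat x)]\le(1+\kappa)\phi_p+\delta$, where the expectation is over the tape.
\item \emph{(Complexity)} A call makes $(R/\delta)^{O(R)}$ queries, where $R=O(1+\delta^{1/2-1/p}/\sqrt\kappa)$.
\end{itemize}
\end{lemma}

\subsection{Combining the Components (Proof of Theorem~\ref{thm:main})}

\paragraph{Upper bound.}
Apply Lemma~\ref{lem:upper} with $\kappa=(\alpha-1)/10$ and $\delta=\eps/30$. The random variable $\cE_p(\hat x)-\phi_p$ is nonnegative. By Markov's inequality, it is at most $(\alpha-1)\phi_p+\eps/3$ with probability at least $0.9$. Average $|\hat x_u-\hat x_v|^p$ over $O(1/\eps^2)$ random edges. The average is within $\eps/3$ of $\cE_p(\hat x)$ with probability at least $0.9$. Output the average plus $\eps/3$. When both events hold, the output lies in $[\phi_p,\alpha\phi_p+\eps]$. Since $\kappa\ge\alpha/20$, we have $R=O(1+\Lambda)=O(1/\sqrt\eps)$, and the query bound follows.

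\paragraph{Lower bound.}
Put $a=(3\eps)^{1/p}$ and $b=\eps/\alpha$, so that $b<a\le1/300$. We use Observation~\ref{obs:basic}. If $\phi_1\ge a$, then $\phi_p\ge3\eps$, and a correct output is at least $3\eps$. If $\phi_1\le b$, then $\phi_p\le b$, and a correct output is at most $2\eps$. So the algorithm solves the problem of Lemma~\ref{lem:lower}, and $\sqrt b/a\ge\Lambda/3$. \qed

\begin{corollary}\label{cor:lca}
Let $\alpha\ge2$ and $0<\eps\le10^{-6}$. There is a cut oracle with expected cut size at most $\alpha F+\eps m$ that makes $(1/\eps)^{O(1+1/\sqrt{\alpha\eps})}$ queries per call. Every such oracle needs $\Omega(\eps)\cdot2^{\Omega(1/\sqrt{\alpha\eps})}$ queries per call on some network of maximum degree three.
\end{corollary}
\begin{proof}
For the upper bound, use Lemma~\ref{lem:upper} with $p=1$, $\kappa=\alpha-1$ and $\delta=\eps$. Threshold $\hat x$ as in Observation~\ref{obs:basic}, reading $\xi$ from the tape.

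For the lower bound, put $a=40\eps$ and $b=\eps/\alpha$. If $\phi_1\ge a$, the oracle's cut has at least $40\eps m$ edges. If $\phi_1\le b$, it has at most $20\eps m$ edges with probability at least $0.9$. Calling the oracle on the endpoints of $O(1/\eps)$ random edges distinguishes these cases. Now apply Lemma~\ref{lem:lower} with $n$ large.
\end{proof}

\section{The Hidden Channel (Proof of Lemma~\ref{lem:lower})}\label{sec:lower}

Set
\[
D=\Bigl\lfloor\frac1{36a}\Bigr\rfloor,\qquad\lambda=\frac1{\lceil1/b\rceil}.
\]
Since $b<a\le1/300$, we have
\begin{equation}\label{eq:params}
\frac b2\le\lambda\le b\le\frac1{8D},\qquad D-3\ge\frac1{72a}.
\end{equation}
Let $W$ be any positive multiple of $2/\lambda$, and let $n_0=4DW$.

\subsection{Description of the Instances}

We define two distributions, \yes{} and \no{}, on cubic multigraphs with $n_0$ vertices. Loops and parallel edges may occur, and we remove them below.

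\paragraph{Layers and classes.}
There are $4D$ layers of $W$ vertices each. The set $S$ is layer $1$, and $T$ is layer $4D$. The layers $D+1,\dots,3D$ form the \emph{core}. Every vertex has three half-edges, with \emph{roles} $-1$, $0$ and $+1$. The \emph{class} $(i,r)$ consists of the $W$ half-edges of role $r$ in layer $i$.

Define an involution $\sigma$ on classes by $\sigma(i,r)=(i+r,-r)$, with the following exceptions. In both distributions, $\sigma$ fixes $(1,-1)$ and $(4D,+1)$. In \no{}, it also fixes $(2D,+1)$ and $(2D+1,-1)$. Thus the two versions of $\sigma$ agree on every class outside the core.

\begin{description}
\item[Step 1 (marking).] In each class independently, mark a uniformly random set of $\lambda W$ half-edges.
\item[Step 2 (channel edges).] For each pair of distinct classes $c$ and $\sigma(c)$, join their unmarked half-edges by a uniformly random bijection. For each class fixed by $\sigma$, join its unmarked half-edges by a uniformly random perfect matching.
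\item[Step 3 (rewired edges).] Join all $3\lambda n_0$ marked half-edges by a uniformly random perfect matching.
\item[Step 4 (names).] Name the vertices by a uniformly random bijection to $\{1,\dots,n_0\}$. At each vertex, number the three half-edges in uniformly random order. We call these numbers \emph{ports}.
\end{description}
The matchings exist because $\lambda W$ and $W$ are even.

\begin{claim}\label{cla:gap}
Every \yes{} instance has $F\ge W/2$. Every \no{} instance has $F\le3\lambda n_0/2$.
\end{claim}
\begin{proof}
In an \yes{} instance, start at each vertex of $S$ and follow half-edges of role $+1$ while they are unmarked, until $T$ is reached. These $W$ paths are vertex-disjoint. A path that stops before $T$ ends at a marked half-edge of role $+1$, and there are at most $4D\lambda W\le W/2$ of those. In a \no{} instance, only rewired edges join the first $2D$ layers to the rest.
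\end{proof}

\paragraph{Making the graph simple.}
Replace each edge by a path of length three, and name the new vertex next to port $j$ of $v$ by $(v,j)$. The resulting network is simple and has maximum degree three. It has $n=4n_0$ vertices, $m=9n_0/2=18DW$ edges, and the same flow value. By Claim~\ref{cla:gap},
\[
\phi_1\ge\frac1{36D}\ge a\ \text{ in \yes},\qquad\phi_1\le\frac\lambda3\le b\ \text{ in \no}.
\]
A \emph{port query} $(v,j)$ to the cubic multigraph returns the port $(w,j')$ joined to it, together with the labels of $v$ and $w$. One port query simulates any query to the simple network. In particular, for a random edge choose $(v,j)$ uniformly, and return the edge from $(v,j)$ to $v$ with probability $2/3$ and its other edge otherwise. It therefore suffices to bound the number of port queries that distinguish \yes{} from \no{}.

\subsection{Reduction to a Random Forest}

Consider an infinite forest with infinitely many roots. Each root has three children, and every other node has two. We assign a layer to each node, and a role to each link from a node to a child, from the top down.
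\begin{itemize}
\item A root gets a uniformly random layer. Its three links get the three roles in uniformly random order.
\item Let $w$ be a child of a node in layer $i$, through a link of role $r$. Draw a \emph{jump variable} $J_w$, which is $\bot$ with probability $1-\lambda$ and a uniformly random class otherwise. The \emph{entry class} of $w$ is $\sigma(i,r)$ if $J_w=\bot$, and it is $J_w$ otherwise. In the second case we call $w$ a \emph{jump}.
\item If the entry class of $w$ is $(i',r')$, then $w$ lies in layer $i'$. Its two links get the two roles other than $r'$, in increasing or decreasing order according to a fair bit.
\end{itemize}
Nodes are labeled according to their layers. Since the process uses $\sigma$, it has an \yes{} and a \no{} version. An \emph{exploration} is a randomized adaptive procedure that ends by accepting or rejecting. In each step it opens a new root or a child of an opened node, and it sees only the label of that node.

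Below the birthday threshold, querying the graph amounts to exploring the forest. The proof is a routine comparison of sampling with and without replacement.

\begin{lemma}[Proof in Appendix~\ref{app:missing}]\label{lem:forest}
For every algorithm making $Q$ port queries there is an exploration with at most $2Q$ steps such that, in each of the two versions, their acceptance probabilities differ by $O(Q^2/(\lambda n_0))$.
\end{lemma}

\subsection{Indistinguishability}

\begin{lemma}\label{lem:censor}
The acceptance probabilities of an exploration with $q$ steps on the \yes{} and \no{} forests differ by at most $4q^2e^{-(D-3)\sqrt\lambda/2}$.
\end{lemma}

Lemma~\ref{lem:lower} follows from this. By \eqref{eq:params}, $(D-3)\sqrt\lambda/2\ge\sqrt b/(250a)$. An algorithm that succeeds with probability $2/3$ using $Q$ queries must therefore satisfy
\[
\frac13\le O\Bigl(\frac{Q^2}{bn}\Bigr)+16Q^2e^{-\sqrt b/(250a)},
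\]
which gives the stated bound. The rest of this section proves Lemma~\ref{lem:censor}.

\paragraph{Lit and dark nodes.}
Every node in the core is \emph{dark}. A node outside the core is \emph{lit} if it is a root, a jump, or the child of a lit node, and it is dark otherwise. So darkness begins in the core and is inherited until a jump lands outside the core. The \emph{censored label} of a lit node is its label. The censored label of a dark node is ``not a terminal''.

\paragraph{Public and private randomness.}
Call a value of a jump variable \emph{visible} if it is a class outside the core. The core has half of the layers, so a visible value has probability $\lambda/2$. We generate the forest from the following mutually independent variables.
\begin{itemize}
\item \emph{Public:} the layer of each root, a jump variable $J^{\rm pub}_w$ for each non-root $w$, and an order variable for each node (a permutation at a root and a bit elsewhere).
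\item \emph{Private:} a second order variable for each node, and for each non-root $w$ a variable $J^{\rm priv}_w$, distributed as a jump variable conditioned on not being visible.
\end{itemize}
Set $J_w=J^{\rm priv}_w$ if the parent of $w$ is dark and $J^{\rm pub}_w$ is not visible. Set $J_w=J^{\rm pub}_w$ otherwise. A lit node uses its public order variable, and a dark node uses its private one.

Given everything generated earlier, $J_w$ has the correct distribution in both cases. Whether $w$ is lit is settled before its order variable is read. Hence this procedure generates the forest correctly. We also note that
\begin{equation}\label{eq:nojump}
\Pr[J^{\rm priv}_w=\bot]=\frac{1-\lambda}{1-\lambda/2}\le1-\frac\lambda2\le e^{-\lambda/2}.
\end{equation}

\begin{claim}\label{cla:public}
The set of lit nodes and all censored labels are functions of the public variables. These functions are the same in \yes{} and \no{}.
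\end{claim}
\begin{proof}
We show by induction on depth that the public variables determine, in the same way in both versions, whether a node is lit and, if it is, its layer and the roles of its links. This is clear for roots.

If the parent of $w$ is lit, then $J_w=J_w^{\rm pub}$. The parent lies outside the core, where the two versions of $\sigma$ agree. So the entry class of $w$ is determined, and $w$ is lit exactly when this class lies outside the core. If the parent of $w$ is dark, then $w$ is lit exactly when $J^{\rm pub}_w$ is visible, and in that case its entry class is $J^{\rm pub}_w$. In both cases a lit node orders its links by a public variable.
\end{proof}

The next claim is where the exponent $D\sqrt\lambda$ arises. A downward path $v_0,\dots,v_t$ with $t\ge1$ is an \emph{escape} if
\begin{enumerate}
\item all its nodes are dark, and none of $v_1,\dots,v_t$ is a jump;
\item $v_0$ is its only node in the core, and $v_t$ is its only terminal.
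\end{enumerate}

\begin{claim}\label{cla:escape}
Fix the public variables and a downward path. In either version, the path is an escape with probability at most $2e^{-(D-3)\sqrt\lambda/2}$ over the private variables.
\end{claim}
\begin{proof}
By Claim~\ref{cla:public}, we may assume that all nodes of the path $v_0,\dots,v_t$ are dark. Then they all use private order variables, and $v_1,\dots,v_t$ use private jump variables.

Let $d_1$ be the role of the link from $v_0$ to $v_1$. For $1\le j<t$, let $d_{j+1}$ be the role that the private bit of $v_j$ would give to the link to $v_{j+1}$, if the entry class of $v_j$ had role $-d_j$. The sequence $(d_j)$ is independent of the jump variables of $v_1,\dots,v_t$. Given $d_1,\dots,d_j$, the value $d_{j+1}$ is uniform in $\{-1,0,1\}\setminus\{-d_j\}$, so its mean is $d_j/2$. Consequently
\[
M_j=d_1+\dots+d_j+d_j
\]
is a martingale. Its increment $2d_{j+1}-d_j$ is $\pm1$ when $d_j\ne0$ and $\pm2$ when $d_j=0$.

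Suppose the path is an escape. Then no step uses an exceptional value of $\sigma$. Indeed, the first step changes the layer, and each later step starts at a non-terminal outside the core. So the links have roles $d_1,\dots,d_t$, and the layer changes by $d_1+\dots+d_t$. The terminal layers are at distance $D$ from the core, which gives $|M_t-M_1|\ge D-3$. In addition, all $t$ jump variables equal $\bot$. By \eqref{eq:azuma}, \eqref{eq:nojump} and independence, the probability of both events is at most
\[
2\exp\Bigl(-\frac{(D-3)^2}{8t}-\frac{\lambda t}2\Bigr)\le2\exp\Bigl(-\frac{(D-3)\sqrt\lambda}2\Bigr).
\]
The last step is the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:censor}]
Run the exploration twice with the same coins, once on the labels and once on the censored labels. By Claim~\ref{cla:public}, the censored run has the same distribution in the two versions. It suffices to show that, in each version, the two runs differ with probability at most $2q^2e^{-(D-3)\sqrt\lambda/2}$.

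Fix the coins and the public variables. This fixes the set $X$ of nodes opened by the censored run. It has at most $q$ nodes and contains the ancestors of each of them. The runs agree until a dark terminal is opened, so they can differ only if $X$ contains a dark terminal.

Let $v$ be a dark terminal of least depth in $X$. A dark node outside the core is neither a root nor a jump, and its parent is dark. Walking up from $v$, we thus pass through such nodes until we first reach a node $u$ in the core. By the choice of $v$, we meet no other terminal. So the path from $u$ to $v$ is an escape. The fixed set $X$ contains at most $q^2$ downward paths, and a union bound with Claim~\ref{cla:escape} completes the proof.
\end{proof}

\section{Local Potentials (Proof of Lemma~\ref{lem:upper})}\label{sec:upper}

\subsection{Algorithm Description}

We use the parameters
\[
\mu=(\delta/2)^{1/p},\qquad\beta=2\mu^{p-2},\qquad\gamma=\mu^2,\qquad
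R=\Bigl\lceil\frac{4\mu^{p/2-1}}{\sqrt\kappa}\Bigr\rceil+5,\qquad\eta=\frac\mu{2R^2}.
\]
They satisfy $\delta/2\le\mu\le1$ and $\beta\ge2$.

\paragraph{The smoothed objective.}
For $|s|\le1$, let $h(s)=(s^2+\mu^2)^{p/2}-\mu^p$. Extend $h$ to $\mathbb R$ by its tangent lines at $\pm1$. Put $\Phi(x)=\E_{uv}\,h(x_u-x_v)$.

\begin{lemma}[Proof in Appendix~\ref{app:missing}]\label{lem:h}
The function $h$ is even and convex, $|h'|\le2$, and $h'$ is $\beta$-Lipschitz. For all $s$ we have $\min\{|s|,1\}^p\le h(s)+\mu^p$. For $|s|\le1$ we have $s^2/2\le h(s)\le|s|^p$.
\end{lemma}

\paragraph{The electrical norm.}
For functions on $V$, define the inner product
\[
\langle x,z\rangle=\E_{uv}\bigl[(x_u-x_v)(z_u-z_v)+2\gamma x_uz_u\bigr],
\]
and let $\|\cdot\|$ be its norm. Let $Z$ be the space of functions that vanish on $S\cup T$. The difference of two potentials lies in $Z$.

Let $X_0=u,X_1,X_2,\dots$ be the simple random walk from $u$. Let $\tau\in\{0,1,\dots,\infty\}$ be the first time at which it is at a terminal. Define the potential $x^\circ$ and, for every potential $y$, the function $g(y)\in Z$ by
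\begin{align}
x^\circ_u&=\E\bigl[(1+\gamma)^{-\tau}\,\mathbf 1\{\tau<\infty,\ X_\tau\in T\}\bigr],\label{eq:start}\\
g(y)_u&=\E\sum_{0\le j<\tau}(1+\gamma)^{-j-1}\,h'\bigl(y_{X_j}-y_{X_{j+1}}\bigr).\label{eq:grad}
\end{align}
The next lemma says that $x^\circ$ is the potential of least norm, and that $g(y)$ is the gradient of $\Phi$ in this norm. It is proved in Section~\ref{sub:missing}.

\begin{lemma}\label{lem:gradient}
For every potential $y$ and every $z\in Z$, we have $\langle x^\circ,z\rangle=0$ and
\[
0\le\Phi(y+z)-\Phi(y)-\langle g(y),z\rangle\le\frac\beta2\|z\|^2.
\]
\end{lemma}

\paragraph{Subroutine $\mathtt{Walks}$.}
Let $N=\lceil48/(\gamma\eta)^2\rceil$ and $L=\lceil\gamma^{-1}\ln N\rceil$. To estimate \eqref{eq:start} or \eqref{eq:grad} at a vertex $u$, run $N$ independent walks of $L$ steps from $u$, and average the quantity inside the expectation. In \eqref{eq:start}, a walk that has not met a terminal contributes $0$. In \eqref{eq:grad}, the terms with $j\ge L$ are dropped. The estimates are exact at terminals.

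\begin{lemma}\label{lem:noise}
Fix $y$, and let $e\in Z$ be the error made by $\mathtt{Walks}$ in estimating $x^\circ$ or $g(y)$ at all vertices. Then $\E\|e\|^2\le\eta^2$.
\end{lemma}

\paragraph{Algorithm $\mathtt{LocalPotential}$.}
We first define the solution on the whole graph. Section~\ref{sub:complexity} shows how to evaluate one coordinate. Each pair of an iteration and a starting vertex uses its own part of the tape.
\begin{description}
\item[Initialization.] Let $x^0=z^0$ be the estimate of $x^\circ$ given by $\mathtt{Walks}$.
\item[Loop.] For $t=0,\dots,R-1$, put $\theta_t=2/(t+2)$ and $y^t=(1-\theta_t)x^t+\theta_tz^t$. Let $\tilde g^t$ be the estimate of $g(y^t)$ given by $\mathtt{Walks}$, and set
\[
z^{t+1}=z^t-\frac{\tilde g^t}{\theta_t\beta},\qquad x^{t+1}=(1-\theta_t)x^t+\theta_tz^{t+1}.
\]
\item[Termination.] Let $\hat x$ be $x^R$ clipped to $[0,1]$.
\end{description}
All of $x^t$, $y^t$, $z^t$ and $\hat x$ are potentials, whatever the tape.

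\subsection{Missing Proofs}\label{sub:missing}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Let $P$ be the transition operator of the walk. The two orientations of an edge are equally likely, so for any function $w$,
\[
\langle w,z\rangle=2\,\E_{uv}\bigl[z_u\,((1+\gamma)w-Pw)_u\bigr].
\]
Condition on the first step in \eqref{eq:start} and \eqref{eq:grad}. At a non-terminal $u$, this shows that $((1+\gamma)x^\circ-Px^\circ)_u=0$, and that $((1+\gamma)g(y)-Pg(y))_u$ is the average of $h'(y_u-y_v)$ over the edges $uv$ at $u$. Since $z$ vanishes on the terminals, we get $\langle x^\circ,z\rangle=0$. Since $h'$ is odd, we also get
\[
\langle g(y),z\rangle=2\,\E_{uv}[z_uh'(y_u-y_v)]=\E_{uv}[h'(y_u-y_v)(z_u-z_v)].
\]
By Lemma~\ref{lem:h}, $0\le h(s+s')-h(s)-h'(s)s'\le\beta s'^2/2$ for all $s,s'$. Take $s=y_u-y_v$ and $s'=z_u-z_v$, and average over the edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
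Each walk contributes at most $2/\gamma$ in absolute value. Truncation changes the expectation by at most $(2/\gamma)(1+\gamma)^{-L}$. Since $(1+\gamma)^{2L}\ge e^{\gamma L}\ge N$, every vertex $u$ satisfies
\[
\E[e_u^2]\le\frac4{\gamma^2}\Bigl(\frac1N+(1+\gamma)^{-2L}\Bigr)\le\frac8{\gamma^2N}.
\]
Also $\|e\|^2\le(4+2\gamma)\E_{uv}[e_u^2]\le6\,\E_{uv}[e_u^2]$. Hence $\E\|e\|^2\le48/(\gamma^2N)\le\eta^2$.
\end{proof}

\subsection{Correctness}

\paragraph{The start is close to the optimum.}
Let $x^*$ minimize $\Phi$ over potentials. Clipping does not increase $\Phi$, so we can take $x^*$ to be $[0,1]$-valued. Lemma~\ref{lem:h}, applied to a $[0,1]$-valued minimizer of $\cE_p$, gives $\Phi(x^*)\le\phi_p$. Applied to $x^*$, it gives $\E_{uv}(x^*_u-x^*_v)^2\le2\phi_p$. By Lemma~\ref{lem:gradient}, $x^\circ$ is orthogonal to $x^*-x^\circ$. Therefore
\begin{equation}\label{eq:radius}
\|x^*-x^\circ\|^2\le\|x^*\|^2\le2\phi_p+2\mu^2.
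\end{equation}

\paragraph{Acceleration with errors.}
Write $e^t=\tilde g^t-g(y^t)$, $r_t=\|z^t-x^*\|$ and $\Delta_t=\Phi(x^t)-\Phi(x^*)\ge0$. The next lemma is the standard analysis of Nesterov's method \cite{Nes05} with inexact gradients, as in \cite{SLB11}. We include the proof for completeness.

\begin{lemma}\label{lem:agd}
For every tape, $\Delta_R\le\frac{2\beta}{R^2}\bigl(r_0+R\sum_{t<R}\|e^t\|\bigr)^2$.
\end{lemma}
\begin{proof}
Fix $t<R$, and abbreviate $\theta=\theta_t$, $g=g(y^t)$ and $s=\|z^{t+1}-z^t\|$. We have
\[
x^{t+1}-y^t=\theta(z^{t+1}-z^t)=(1-\theta)(x^t-y^t)+\theta(x^*-y^t)+\theta(z^{t+1}-x^*).
\]
Apply the upper bound of Lemma~\ref{lem:gradient} to $x^{t+1}-y^t$, and its lower bound to $x^t-y^t$ and to $x^*-y^t$. This gives
\[
\Delta_{t+1}\le(1-\theta)\Delta_t+\theta\langle g,z^{t+1}-x^*\rangle+\frac{\beta\theta^2}2s^2.
\]
Since $g=\theta\beta(z^t-z^{t+1})-e^t$,
\[
\langle g,z^{t+1}-x^*\rangle\le\frac{\theta\beta}2\bigl(r_t^2-r_{t+1}^2-s^2\bigr)+\|e^t\|\,r_{t+1}.
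\]
Combine the two bounds and divide by $\theta^2$. Using $1/\theta\le R$, we obtain
\[
\frac{(t+2)^2}4\Delta_{t+1}+\frac\beta2r_{t+1}^2\le\frac{t(t+2)}4\Delta_t+\frac\beta2r_t^2+R\|e^t\|\,r_{t+1}.
\]
Let $\Psi_0=\frac\beta2r_0^2$, and let $\Psi_t=\frac{(t+1)^2}4\Delta_t+\frac\beta2r_t^2$ for $t\ge1$. The last display implies
\[
\Psi_{t+1}\le\Psi_t+R\|e^t\|\sqrt{2\Psi_{t+1}/\beta},
\qquad\text{and hence}\qquad
\sqrt{\Psi_{t+1}}\le\sqrt{\Psi_t}+R\|e^t\|\sqrt{2/\beta}.
\]
Summing over $t$ and using $\beta\ge2$ gives $\sqrt{\Psi_R}\le\sqrt{\beta/2}\,(r_0+R\sum_t\|e^t\|)$. Finally, $\Delta_R\le4\Psi_R/R^2$.
\end{proof}

\paragraph{The energy of the output.}
The walks of iteration $t$ are independent of $y^t$. So Lemma~\ref{lem:noise} gives $\E\|e^t\|^2\le\eta^2$, and likewise $\E\|z^0-x^\circ\|^2\le\eta^2$. By \eqref{eq:radius} and Minkowski's inequality,
\[
\E\Bigl(r_0+R\sum_{t<R}\|e^t\|\Bigr)^2\le\Bigl(\sqrt{2\phi_p+2\mu^2}+\eta+R^2\eta\Bigr)^2\le4\phi_p+6\mu^2,
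\]
where we used $\eta+R^2\eta\le\mu$. Lemma~\ref{lem:agd} and the choice of $R$ now give
\[
\E[\Delta_R]\le\frac{16\mu^{p-2}}{R^2}\,\phi_p+\frac{24}{R^2}\,\mu^p\le\kappa\phi_p+\mu^p.
\]
After clipping, $|\hat x_u-\hat x_v|\le\min\{|x^R_u-x^R_v|,1\}$. By Lemma~\ref{lem:h},
\[
\E[\cE_p(\hat x)]\le\E[\Phi(x^R)]+\mu^p\le\phi_p+\E[\Delta_R]+\mu^p\le(1+\kappa)\phi_p+\delta.
\]

\subsection{Complexity Analysis}\label{sub:complexity}

Let $C_t$ be the worst-case number of queries used to evaluate the pair $(x^t_u,z^t_u)$ at one vertex $u$. A step of a walk takes a degree query, a neighbor query and a label query. Thus $C_0=O(NL)$.

To evaluate the pair at time $t+1$, generate the $N$ walks from $u$ that belong to iteration $t$. Then recursively evaluate the pair at time $t$ at the at most $N(L+1)$ vertices that they visit, which include $u$. This determines $y^t$ along the walks, and hence $\tilde g^t_u$, $z^{t+1}_u$ and $x^{t+1}_u$. The walks are read from the tape, so repeated evaluations agree. We get
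\[
C_{t+1}\le N(L+1)\,C_t+O(NL).
\]
Both $N$ and $L$ are polynomial in $R/\delta$, so $C_R=(R/\delta)^{O(R)}$. Since $\mu^{p/2-1}=(\delta/2)^{1/2-1/p}$, the value of $R$ is as claimed. This proves Lemma~\ref{lem:upper}. \qed

\appendix
\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
We may assume $Q\le\lambda n_0/100$, since the bound is trivial otherwise. The exploration simulates the algorithm as follows.
\begin{itemize}
\item When the algorithm uses a name that has not appeared, open a new root and give it that name.
\item When it queries a port whose edge is not yet known, open the corresponding child. Give the child a uniformly random unused name and a uniformly random entry port. Its two other ports, in order, correspond to its two children.
\item When it queries a port whose edge is known, answer from memory.
\end{itemize}
This takes at most $2Q$ steps and does not depend on the version.

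We couple the simulation with the real run. When a vertex of the graph is discovered, expose its layer and the roles and marks of its three ports, without showing them to the algorithm. When a node of the forest is opened, expose its layer, the roles of its links, and which of its children are jumps. A marked port corresponds to a link to a jump.

Suppose the two processes have agreed so far, and $k\le2Q$ vertices have been discovered. Every marking admits the same number of matchings in Steps 2 and 3, and this stays true given the exposed edges. So, given what has been exposed, the remaining marks are uniform and independent across classes, and the remaining half-edges are matched uniformly. The names and port numbers of undiscovered vertices are uniform, exactly as in the simulation. There are three sources of discrepancy.
\begin{enumerate}
\item A new name belongs to a uniformly random undiscovered vertex. Its layer is within $k/n_0$ of uniform in total variation.
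\item A queried half-edge is joined to a uniformly random other unused member of a pool. For an unmarked half-edge of class $c$, the pool is the set of $(1-\lambda)W$ unmarked half-edges of $\sigma(c)$. For a marked half-edge, it is the set of all $3\lambda n_0$ marked half-edges, which has equally many members in each class. By \eqref{eq:params} we have $\lambda n_0\le W/2$, so both pools have size at least $\lambda n_0$. At most $3k$ members belong to discovered vertices. Up to an error $O(k/(\lambda n_0))$, the partner therefore belongs to a new vertex, and its class is distributed as the entry class in the forest.
\item The ports of a new vertex, other than an entry port, lie in distinct classes and are marked independently. Each is marked with probability $(\lambda W-k')/(W-k'')$ for some $0\le k'\le k''\le k$. This differs from $\lambda$ by $O(k/W)$.
\end{enumerate}
So each step can be coupled except with probability $O(Q/(\lambda n_0))$. Summing over the at most $2Q$ steps proves the lemma.
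\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
On $[-1,1]$,
\[
h'(s)=ps(s^2+\mu^2)^{p/2-1},\qquad h''(s)=p(s^2+\mu^2)^{p/2-2}\bigl((p-1)s^2+\mu^2\bigr).
\]
Hence $|h'|\le p\le2$ and $0\le h''\le p\mu^{p-2}\le\beta$ there. Outside this interval $h'$ is constant on each side. This proves the first sentence of the lemma.

Let $|s|\le1$. The function $t\mapsto t^{p/2}$ is increasing and subadditive, so $|s|^p-\mu^p\le h(s)\le|s|^p$. Moreover, $h(s)$ is a concave function of $s^2$ that vanishes at $0$. Thus $h(s)\ge s^2h(1)\ge s^2(1-\mu^p)\ge s^2/2$. Finally, for $|s|>1$ we have $h(s)\ge h(1)\ge1-\mu^p$.
\end{proof}

\end{document}
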